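# Universal Cells and Coherence for the Six Operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that decides whether a diagram of canonical maps, built from Grothendieck's operations over a finite diagram of spaces and their fibre products, commutes in every six-functor formalism. There are only finitely many canonical maps between two given expressions, and the algorithm lists them. One may also impose $f_!\cong f_*$ for proper maps, and $f^!\cong f^*$ for open immersions, provided the latter generate only finitely many open subspaces of each space. Without this proviso we show that no algorithm exists. Following Baez and Dolan, we replace each operation by a universal cell in an operad lying over a fixed base. We construct the free such operad explicitly and compute its cells by a recursion on finitely presented presheaves.

## 1 Introduction

A recurring task in sheaf theory is to check that a diagram of canonical maps commutes. One starts with a few spaces and maps, and builds objects using Grothendieck's six operations
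$$\otimes,\quad \mathrm{Hom},\quad f^*,\quad f_*,\quad f_!,\quad f^!.$$
These objects are connected by units, counits, base change isomorphisms and projection formulas. The check seldom uses anything about sheaves, yet it can take pages. One would like to have it done once and for all.

For monoidal categories, Mac Lane's coherence theorem does this. Once adjoints appear, however, some diagrams fail to commute. For example, the counit gives two different maps
$$f^*f_*f^*f_*A\to f^*f_*A.$$
Kelly and Mac Lane [11] found a large class of commuting diagrams for $\otimes$ and $\mathrm{Hom}$ over a single space, Voreadou [20] analysed the remaining ones, and Lewis [13] allowed one closed functor.

The corresponding problem for Grothendieck's operations was pointed out by Fausk, Hu and May [6] and by Lipman [15], who asked for a coherence theorem or an algorithm. Reich [17] proved a coherence theorem for $f^*$ and $f_*$, and noted that none was known involving the other operations. Malkiewich and Ponto [16] treated $\otimes$, $f^*$ and a left adjoint of $f^*$. To our knowledge no decision procedure has been available even for the four operations $\otimes,\mathrm{Hom},f^*,f_*$ over a finite diagram.

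The trouble with the usual description is that it consists of many functors, many isomorphisms between them, and still more axioms. Baez and Dolan [2] faced the same trouble in defining weak $n$-categories. Their remedy was to work with cells lying over the operations of a fixed operad. A configuration with one face missing is a 'niche', and one asks that every niche have a universal occupant. The operations are recovered from these occupants, and the coherence laws follow from universality.

Here the fixed operad is that of correspondences. A cell over a space $Z$ with maps $f_i\colon Z\to X_i$ is a morphism
$$f_{0!}(f_1^*A_1\otimes\cdots\otimes f_n^*A_n)\to A_0.$$
All six operations become cases of one construction: omit one of the $A_i$ and fill the gap universally. This description is due to Hörmann [9], building on Hermida [8]. We use it to prove three things.

1. Over any base, canonical maps are the same as derivations without composition, taken modulo interchanging independent steps (Theorem 15). This gives a coherence theorem involving all six operations (Theorem 16).
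2. Over a finite diagram of spaces, equality of canonical maps is decidable. This holds for the four operations, for the six operations, and for the six operations with proper maps and with open immersions satisfying a finiteness condition (Theorem 24).
3. That finiteness condition cannot be dropped (Theorem 26).

Eliminating composition is Lambek's method [12]. Our rules are a linear version of those of Licata, Shulman and Riley [14], who proved cut elimination for them. An algorithm needs the finer statement in item 1, about which derivations are equal. For functors of one variable over an ordinary category, this statement and a decidability theorem are due to Clarke, Scherer and Zeilberger [3]. Dawson, Paré and Pronk [5] had shown that freely adjoining adjoints to an infinite category can give an undecidable theory. Our recursion follows Whitman's solution of the word problem for free lattices [21], as categorified by Joyal [10].

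In Section 2 we restate the operations in terms of universal cells. In Section 3 we construct the free model. In Section 4 we give the algorithm and show where it must fail. In the Conclusions we say what is left out.

## 2 Operations and Universal Cells

Section 2.1 describes four versions of Grothendieck's formalism as algebras of operads in categories. Section 2.2 replaces these algebras by universal cells, and Section 2.3 makes precise the phrase 'canonical map'.

### 2.1 Bases

Our operads are symmetric and have a set of types. We index inputs by arbitrary finite sets, and all constructions are understood to be invariant under renaming them. The inputs and output of an operation are its *ports*. Two ports *match* if they have the same type and one is an input while the other is an output. We write $\alpha\bowtie\beta$ for the composite of two operations along a pair of matching ports, whichever of the two is plugged into the other.

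**Definition 1.** A *base* $O$ is an operad in categories whose operad of operations is free, so that an operation is a tree with nodes labelled by generators. Morphisms between operations are called *laws*, and $O(\alpha,\beta)$ is the set of laws $\alpha\to\beta$.

An *$O$-algebra* assigns a category to each type, a functor of several variables to each operation, and a natural transformation to each law, strictly preserving all the structure. It is *closed* if each of these functors has a right adjoint in each variable.

Since the operations are free, strictness costs nothing. The usual coherence isomorphisms appear as laws.

**Example 2.** *The four operations.* Let $\mathcal C$ be a category. The types of $O_4(\mathcal C)$ are its objects, and the generators are the finite families of arrows $f_i\colon X_0\to X_i$. A tree of these has a composite family. There is one law $\alpha\to\beta$ if the composites agree, and none otherwise.

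A closed algebra amounts to a closed symmetric monoidal category for each object, with strong symmetric monoidal functors $f^*$, pseudofunctorial in $f$ and having right adjoints $f_*$. The generator $(f_i)$ acts by $f_1^*A_1\otimes\cdots\otimes f_n^*A_n$.

**Example 3.** *The six operations.* Let $\mathcal S$ be a category with finite limits. The types of $O_6(\mathcal S)$ are its objects. The generators are the correspondences, that is, objects $Z$ with maps $f_i\colon Z\to X_i$ for $0\le i\le n$. The *apex* of a tree of correspondences is their iterated fibre product. A law is an isomorphism of apexes commuting with the maps to the ports.

A closed algebra is a six-functor formalism in the usual sense [9, 19]: a lax symmetric monoidal pseudofunctor from correspondences to categories, with right adjoints. Given such a pseudofunctor, we let a tree act by the composite of the functors at its nodes. To go back, we restrict to trees with one node. A formalism with values in $\infty$-categories gives an example on passing to homotopy categories.

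**Example 4.** *Proper maps and open immersions.* Suppose $\mathcal S$ also has classes of *proper* and *open* maps, each containing the isomorphisms and closed under composition and base change. Suppose that all diagonals $X\to X\times X$ are proper and all open maps are monic.

The base $O_N(\mathcal S)$ has the same operations as $O_6(\mathcal S)$. A law from an operation with apex $Z$ to one with apex $Z'$ is an open subobject $M\subseteq Z'$ together with a proper map $M\to Z$ over the ports. Laws compose by pullback.

A proper map $f$ and its diagonal give an adjunction $f^*\dashv f_!$, so that $f_!\cong f_*$. An open map gives an adjunction $f_!\dashv f^*$, so that $f^!\cong f^*$. This is the structure possessed by formalisms constructed using Nagata compactification [4, 7].

**Example 5.** *Left adjoints for all maps.* The base $O_W(\mathcal S)$ again has the same operations, but now any map of apexes over the ports is a law. Then $f_!\dashv f^*\dashv f_*$ for every $f$. This is the 'Wirthmüller context' of [6], with base change.

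### 2.2 Models

Given a collection of typed objects, a *frame* is an operation with an object of the right type at each port. Logicians would call it a sequent. Frames compose along matching ports that bear the same object, and from now on 'matching' includes this condition.

**Definition 6.** A *model* $M$ over $O$ consists of typed objects and a set $M(\sigma)$ of *cells* for each frame $\sigma$, together with:

1. an identity cell $1_A$ over the identity operation, for each object $A$;
2. composition maps $\bowtie\colon M(\sigma)\times M(\tau)\to M(\sigma\bowtie\tau)$;
3. for each law $\theta\colon\alpha\to\beta$, maps $\theta^*$ from cells over $\beta$ to cells over $\alpha$ with the same objects, functorial in $\theta$.

We require the unit laws and the equations
$$(c\bowtie d)\bowtie e=c\bowtie(d\bowtie e),\qquad (\theta^*c)\bowtie d=(\theta\bowtie1)^*(c\bowtie d),$$
where in the first $c$ and $e$ are attached to distinct ports of $d$.

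**Definition 7.** A cell $u\in M(\tau)$ is *universal* at a port $i$ if composition with $u$ is a bijection $M(\sigma)\to M(\sigma\bowtie\tau)$ for every frame $\sigma$ with a port matching $i$. A *niche* is an operation with objects at all ports but one. A model is *closed* if every niche is occupied by a cell universal at the missing port.

**Proposition 8.** *Every closed $O$-algebra gives a closed model, whose cells over $\alpha$ are the morphisms $\alpha(A_1,\dots,A_n)\to A_0$. Every closed model is isomorphic to one of this form.*

Proof - Laws act by precomposition. The identity of $\alpha(A_1,\dots,A_n)$ is universal at the output. The counit of the adjunction in the $i$th variable is universal at the $i$th input.

Conversely, let $M$ be closed. The objects of a given type, with the cells over the identity operation, form a category. For each generator $\gamma$ and objects $A_1,\dots,A_n$, choose a cell universal at the output, and call its output $\gamma(A_1,\dots,A_n)$. Universality makes this a functor. Since the operations are free, these functors extend to all operations $\alpha$.

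Composing the chosen cells along the tree $\alpha$ gives a cell that is again universal at its output. We thus obtain bijections between morphisms $\alpha(A_1,\dots,A_n)\to A_0$ and cells over $\alpha$. These are natural and respect composition. By the Yoneda lemma each law acts by a natural transformation, and the axioms for an algebra follow from those for $M$. The cells universal at inputs supply the right adjoints. ∎

### 2.3 Canonical maps

Fix a set of typed variables. *Expressions* are defined recursively. A variable is an expression. A niche with operation $\gamma$, missing port $i$, and expressions $A_j$ at the other ports gives a *compound* expression
$$E=\gamma_i(A_j)_{j\ne i}.$$
We write $\langle E\rangle$ for the frame obtained by putting $E$ at the port $i$. Omitting the output gives expressions such as $f^*A$, $f_!A$ and $A\otimes B$. Omitting an input gives $f_*A$, $f^!A$ and $\mathrm{Hom}(A,B)$.

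A port bearing $E$ is *soft* if it matches the port $i$ of $\langle E\rangle$, and *hard* otherwise. For instance, $f_!A$ is soft at an input and hard at the output, while for $f^!A$ it is the other way around. Of two matching ports bearing a compound expression, one is soft and the other hard.

In a closed model, values for the variables determine values for all expressions, together with universal cells $u_E\in M(\langle E\rangle)$. These are unique up to isomorphism. If $p$ is a soft port of $\sigma$ bearing $E$, we write
$$S_p\colon M(\sigma\bowtie\langle E\rangle)\to M(\sigma)$$
for the inverse of composition with $u_E$.

**Definition 9.** A *formal cell* is a term built from the $1_E$ and $u_E$ using $\bowtie$, $\theta^*$ and $S_p$. A *canonical map* $A\to B$ is a formal cell over the identity operation, with input $A$ and output $B$. Two formal cells with the same frame are *equal* if they agree in every closed $O$-algebra, for all values of the variables.

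This includes all the familiar maps. Units and counits have the form $S(u)$. Applying an operation to a map $c$ gives $S(u\bowtie c)$. A law $\theta$, such as base change, the projection formula or the inverse of either, gives $S(\theta^*u)$. The comparisons between a composite operation and its factors are obtained in the same way from composites of universal cells.

## 3 The Free Model

A formal cell can pass through expressions far more complicated than its source and target, because it can use composition. In Section 3.1 we describe the cells that can be built without composition. In Section 3.2 we show that these can nonetheless be composed, and form the free closed model. Section 3.3 draws a first consequence.

### 3.1 Derivations

**Definition 10.** *Derivations* of frames of expressions are built by four rules.

- **(I)** For a variable $v$, the symbol $1_v$ derives the identity frame on $v$.
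- **(S)** If $p$ is a soft port of $\sigma$ bearing $E$, and $d$ derives $\sigma\bowtie\langle E\rangle$, then $S_p(d)$ derives $\sigma$.
- **(H)** Let $E=\gamma_i(A_j)$. For each $j\ne i$, let $d_j$ derive a frame $\sigma_j$ with a chosen port matching the port $j$ of $\langle E\rangle$. Then $H_E(d_j)$ derives the frame obtained by attaching all the $\sigma_j$ to $\langle E\rangle$.
- **(L)** If $d$ derives a frame over $\beta$ and $\theta\colon\alpha\to\beta$ is a law, then $\theta^*d$ derives the corresponding frame over $\alpha$.

We say that (I) *creates* both of its ports, that (S) creates $p$, and that (H) creates the hard port bearing $E$. Any other port of a conclusion is inherited from exactly one premise. So each port of a derived frame is created by exactly one rule in the derivation.

A *step* is a rule (S), (H) or (L), viewed as acting on one premise while any others are held fixed. A step of the first two kinds acts at a single port $r$ of a frame $\rho$, which we call its *core*:

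- A soft step goes from $\rho\bowtie\langle E\rangle$ to $\rho$.
- A hard step goes from $\rho=\sigma_j$ to the frame obtained by attaching $\langle E\rangle$ and the other $\sigma_k$ at $r$.

The same step can be made with any other core having such a port.

In particular, suppose $p\ne r$ is another port of the core. We then say that the step is *away from $p$*. If $\tau$ has a port matching $p$, we may replace $\rho$ by $\rho\bowtie\tau$, and we denote the resulting step by the same letter. A step $\theta^*$ is away from every port, and attaching $\tau$ turns it into $(\theta\bowtie1)^*$.

**Definition 11.** Let $\Pi(\sigma)$ be the set of derivations of $\sigma$, modulo the congruence generated by the following equations.

- **(a)** $1^*d=d$ and $\theta^*\varphi^*d=(\varphi\theta)^*d$.
- **(b)** $R\,\theta^*d=\theta^*R\,d$, where $R$ is a step at a port and $\theta$ is a law between two cores for $R$. On each side $\theta$ is composed with the identity law of whatever is attached at that port.
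- **(c)** $RR'd=R'Rd$, where $R$ and $R'$ act at distinct ports of one core.

These equations imply the following fact.

$(\ast)$ *Suppose $R$ is a step into $\sigma$ and $R'$ is a step into $\tau$, both away from the ports joined in $\sigma\bowtie\tau$. Then the corresponding steps into $\sigma\bowtie\tau$ commute.*

Indeed, this is (a), (b) or (c) according as two, one or none of the steps are laws.

We shall define several maps $T\colon\Pi(\sigma)\to\Pi(\sigma\bowtie\tau)$, where $\tau$ is attached at a port $p$, by *recursion at $p$*. In a derivation of $\sigma$, the rules following the one that creates $p$ are steps away from $p$. So we give the *initial values* of $T$, on derivations whose last rule creates $p$, and then put $T(Rd)=R\,T(d)$.

An equation not involving the creating rule either takes place inside its premises or is carried to another instance of the same equation. Thus $T$ is well defined provided that:

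1. its initial values depend only on the classes of the premises;
2. it respects the instances of (b) and (c) in which the creating rule is one of the two steps.

**Proposition 12.** *The map $S_p\colon\Pi(\sigma\bowtie\langle E\rangle)\to\Pi(\sigma)$ is a bijection, and its inverse commutes with steps away from $p$.*

Proof - Define $T$ by recursion at $p$, with $T(S_pd)=d$. Both sides of an equation $S_pRd=RS_pd$ are sent to $Rd$, so $T$ is well defined. Clearly $TS_p=1$. The equation $S_pT(d)=d$ holds if the last rule of $d$ creates $p$. It follows in general by induction, since $S_p$ commutes with steps away from $p$. ∎

### 3.2 Composition

**Proposition 13.** *There are maps $\bowtie\colon\Pi(\sigma)\times\Pi(\tau)\to\Pi(\sigma\bowtie\tau)$, computed by recursion on derivations, such that:*

1. *$(Rd)\bowtie e=R(d\bowtie e)$ and $d\bowtie(Re)=R(d\bowtie e)$, for steps away from the joined ports;*
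2. *$1_v$ is a unit at both of its ports;*
3. *$H_E(d_j)\bowtie S(e')=(d_j)\bowtie e'$ when both rules create the joined ports.*

*Here $(d_j)\bowtie e'$ means the result of composing $e'$ with the $d_j$ one at a time, in a fixed order.*

Proof - We use induction on the expression $E$ at the joined ports. If $E$ is a variable, let $d$ be the derivation in which it is the output. If $E$ is compound, let $d$ be the derivation in which it is hard, and write $e=S(e')$ using Proposition 12. Define $d\mapsto d\bowtie e$ by recursion at the joined port, with initial values $1_v\bowtie e=e$ or those given by item 3.

No equation involves the rule (I), so for a variable there is nothing to check. For compound $E$, the initial values depend only on the classes of the $d_j$, by the inductive hypothesis. An instance of (b) or (c) involving the creating rule has the form
$$H_E(\dots,Rd_j,\dots)=R\,H_E(\dots,d_j,\dots).$$
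Both sides are sent to $R((d_j)\bowtie e')$, by item 1 for the smaller expressions $A_j$. So $d\bowtie e$ is well defined, and the first half of item 1 holds by construction.

We prove the second half by induction on $d$. It is clear if $d=1_v$. If $d=H_E(d_j)$ creates the joined port, it follows from Proposition 12 and item 1 for the $A_j$. Otherwise $d=R'd'$, and $(\ast)$ gives
$$d\bowtie Re=R'(d'\bowtie Re)=R'R(d'\bowtie e)=RR'(d'\bowtie e)=R(d\bowtie e).$$
Finally, $d\bowtie1_v=d$ because it is obtained by replacing an instance of (I) by itself. ∎

**Proposition 14.** *This composition is associative.*

Proof - Let $c$ and $e$ be attached at ports $p$ and $q$ of $d$, bearing $E$ and $F$. We prove $(c\bowtie d)\bowtie e=c\bowtie(d\bowtie e)$ by induction, first on the sum of the sizes of $E$ and $F$, and then on the total number of rules in $c,d,e$.

Suppose the last rule of $d$ creates neither $p$ nor $q$. If these ports come from the same premise, we pull the rule out of both sides and use the inductive hypothesis. If they come from different premises of a hard rule, both sides equal
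$$H(\dots,c\bowtie d_j,\dots,d_k\bowtie e,\dots).$$
By symmetry we may therefore assume that the last rule of $d$ creates $p$. Similarly we may assume that the last rule of $c$ creates the matching port. If $E$ is a variable then $c=1_v$ and we are done. Otherwise there are two cases.

If $c=H_E(c_j)$ and $d=S(d')$, the two sides are $((c_j)\bowtie d')\bowtie e$ and $(c_j)\bowtie(d'\bowtie e)$.

If $c=S(c')$ and $d=H_E(d_j)$, with $q$ coming from $d_k$, the left side is $((d_j)\bowtie c')\bowtie e$. The right side is $(d_j)\bowtie c'$ with $d_k$ replaced by $d_k\bowtie e$.

In either case the two sides agree by repeated use of associativity for the smaller pairs $A_j,F$. ∎

**Theorem 15.** *For any base $O$, the sets $\Pi(\sigma)$ form a closed model. Two formal cells are equal if and only if they have the same value in $\Pi$.*

Proof - For $E=\gamma_i(A_j)$, define recursively
$$u_E=H_E(1_{A_j}),\qquad 1_E=S(u_E).$$
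Suppose the $1_{A_j}$ are units. Then Proposition 13 gives
$$u_E\bowtie S(e')=e',\qquad (d_j)\bowtie u_E=H_E(d_j).\tag{1}$$
By the first equation and Proposition 12, $u_E$ is universal, and $S$ is inverse to composition with it.

If $e=S(e')$ has $E$ at a soft port, then $1_E\bowtie e=S(u_E\bowtie e)=e$. If $d$ has $E$ at a hard port, then to prove $d\bowtie1_E=d$ we may assume by Proposition 13 that $d=H_E(d_j)$. In that case
$$d\bowtie1_E=(d_j)\bowtie u_E=d.$$
So $1_E$ is a unit. Together with Propositions 13 and 14, this shows that $\Pi$ is a closed model.

Now let $M$ be any closed model, with values chosen for the variables. Evaluate derivations in $M$ by reading $H_E(d_j)$ as $(d_j)\bowtie u_E$. In $M$, a hard step is composition at a port, and a soft step is the inverse of such a composition. So equations (a)–(c) hold there, and so do the three items of Proposition 13.

Evaluation is therefore well defined on $\Pi$. It preserves $S$ and $\theta^*$ by definition. It preserves $\bowtie$, $u_E$ and $1_E$ by the recursions that define them. Hence formal cells that agree in $\Pi$ agree in $M$. The converse follows from Proposition 8, applied to $\Pi$. ∎

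### 3.3 A coherence theorem

In a canonical map $A\to B$, the expression $A$ is at an input and $B$ is at the output. The rules then place each subexpression at an input or an output, according to its variance. So each compound subexpression is either soft or hard.

**Theorem 16.** *Suppose that each variable appearing in $A$ or $B$ appears exactly twice in all, and that no soft subexpression lies inside a hard one. Let $\alpha$ be the composite of the operations of the soft subexpressions.*

*If there is a canonical map $A\to B$, then the operations of the hard subexpressions, joined as they are nested and along equal variables, form a tree. If $\beta$ is its composite, the canonical maps $A\to B$ are in bijection with the laws $\alpha\to\beta$.*

Proof - By Proposition 12 we may pass to a frame over $\alpha$ in which all compound subexpressions are hard. Its derivations use only (I), (H) and (L). By (a) and (b), each is equivalent to $\theta^*d$, where $d$ uses no laws.

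By (1), $d$ is the composite of the cells $u_E$ in the stated pattern. So that pattern is a tree, and the class of $d$ does not depend on the derivation we started with. The law $\theta\colon\alpha\to\beta$ is the composite of all the laws in the original derivation, and this is unchanged by (a)–(c). ∎

Over $O_4(\mathcal C)$ there is at most one law between two operations, so all diagrams of this kind commute.

**Example 17.** *The map $f^*a\otimes f^!b\to f^!(a\otimes b)$.* Let $f\colon X\to Y$. The hard subexpressions are $f^!b$ and $a\otimes b$. Thus $\alpha=f_!(f^*(-)\otimes-)$ and $\beta=-\otimes f_!(-)$. Both have apex $X$, mapping isomorphically to the second input. So over $O_6(\mathcal S)$ there is exactly one canonical map. The same argument applies to a chain of maps in place of $f$, and proves compatibility with composition.

**Example 18.** *Forgetting supports.* For maps $f_!a\to f_*a$, the operation $\alpha$ has apex $X\times_YX$, while $\beta$ is the identity of $X$. Over $O_6(\mathcal S)$ there is no canonical map unless $f$ is monic. Over $O_N(\mathcal S)$, if only the isomorphisms are open, there is exactly one, given by the diagonal.

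## 4 Deciding Commutativity

Each rule (S) or (H) breaks an expression into smaller ones, but this alone does not give an algorithm. A derivation also involves intermediate operations, which range over an infinite set. In Section 4.1 we isolate a condition on the base that controls these. In Section 4.2 we verify it for finite diagrams of spaces, and in Section 4.3 we show that the one extra hypothesis needed there is not superfluous.

### 4.1 Finite presentations

Let $\mathbf A$ be a labelling of a finite set of ports by expressions. Letting the operation vary, we obtain a presheaf $\Pi_{\mathbf A}$ on the category of operations with these ports.

A *finite presentation* of such a presheaf consists of finitely many elements $g$ and finitely many relations $\theta^*g=\varphi^*g'$, exhibiting it as a coequalizer of finite sums of representables.

**Definition 19.** A base is *effective* if:

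1. its types, operations and laws are given by finite data, with computable structure maps, and each set $O(\alpha,\beta)$ is finite and can be listed;
2. given $\gamma$, $\beta$ and a way of joining ports, one can compute a finite presentation of the presheaf $\alpha\mapsto O(\alpha\bowtie\gamma,\beta)$.

By the first condition, a finite presentation lets us compute each value of a presheaf, as a finite set modulo an explicit relation.

**Theorem 20.** *Over an effective base there are only finitely many canonical maps between two expressions. One can list them, decide whether two are equal, and decide whether one is invertible in every closed algebra.*

Proof - We show how to compute a finite presentation of $\Pi_{\mathbf A}$ whose generators are derivations. This suffices. Any derivation can then be written as $\theta^*g$, by searching through chains of equations until one is found. So we can decide equality in $\Pi$, and Theorem 15 applies. To test a map for invertibility, we try the finitely many maps in the other direction.

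We use induction on the number of compound subexpressions in $\mathbf A$.

Suppose first that some port is soft. By Proposition 12,
$$\Pi_{\mathbf A}(\alpha)\cong\Pi_{\mathbf A'}(\alpha\bowtie\gamma)$$
for a smaller labelling $\mathbf A'$. A presentation of $\Pi_{\mathbf A'}$ writes the right side as a coequalizer of finite sums of presheaves $O(-\bowtie\gamma,\beta)$. We can present each of these by hypothesis. We can therefore present the coequalizer, by adding one relation for each generator of its source.

Suppose next that no port is soft. Choose a hard port, bearing $E=\gamma_i(A_j)$, and a distribution of the remaining ports among the premises of $H_E$. This gives smaller labellings $\mathbf A_j$. Form the presheaf
$$\alpha\ \mapsto\ \int^{(\beta_j)}O\bigl(\alpha,\gamma\bowtie(\beta_j)\bigr)\times\prod_j\Pi_{\mathbf A_j}(\beta_j).$$
This construction preserves colimits in each $\Pi_{\mathbf A_j}$ and takes representables to a representable, so we can present it. Let $G$ be the sum of these presheaves over the finitely many choices. If $\mathbf A$ consists of a single variable at one input and the output, take instead the presheaf represented by the identity operation.

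Every derivation consists of a rule (H) or (I) followed by laws. It thus determines an element of $G$, and $G\to\Pi_{\mathbf A}$ is onto. This element is unchanged by equations inside the premises of that rule, and by (a) and (b). No other equation can involve a soft step, since its conclusion would have a soft port. Hence $\Pi_{\mathbf A}$ is the quotient of $G$ by the instances of (c) for two hard steps.

Such an instance is specified by a derivation of the core and derivations of the other premises of the two steps. There are finitely many possibilities for their labellings, all smaller than $\mathbf A$. By (b), it is enough to impose the instances in which each of these derivations is a generator. These are finite in number, and we can compute them. ∎

### 4.2 Diagrams of spaces

Let $\mathcal C$ be a finite category, with some arrows marked as proper and some as open. We wish to reason about all diagrams of this shape at once, together with their fibre products.

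Let $\mathcal F$ be the category of functors from $\mathcal C$ to finite sets that send the open arrows to injections. Its colimits are computed by forming them objectwise and then passing to the largest quotient lying in $\mathcal F$. Let $h_c\in\mathcal F$ corepresent evaluation at $c$, and let $|Z|$ be the total number of elements of $Z\in\mathcal F$.

By Gabriel–Ulmer duality [1], $\mathcal S=\mathcal F^{\mathrm{op}}$ is the free category with finite limits on $\mathcal C$ in which the open arrows are monic. We do our calculations in $\mathcal F$, so that correspondences compose by pushout.

Call a subfunctor $N\subseteq Z$ *closed* if $p(z)\in N$ implies $z\in N$ for every proper arrow $p$. Intersections and inverse images of closed subfunctors are closed. Call a map *dense* if the closure of its image is everything.

**Proposition 21.** *The dense maps form the smallest class in $\mathcal F$ that is closed under composition and pushout and contains the isomorphisms, the codiagonals, and the maps $h_Y\to h_X$ coming from proper arrows $X\to Y$.*

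Proof - The listed maps are dense. Dense maps are closed under composition and pushout because inverse images of closed subfunctors are closed and the two maps into a pushout are jointly surjective.

Conversely, a surjection is obtained by identifying two elements at a time, so it is a composite of pushouts of codiagonals. The closure of a subfunctor is obtained by repeatedly adjoining an element $z$ for which $p(z)$ is already present. Each such enlargement is a pushout of $h_Y\to h_X$ followed by a surjection. ∎

We call a map of $\mathcal S$ proper if it is dense in $\mathcal F$, and open if it is a composite of base changes of open arrows. Any diagram of shape $\mathcal C$ respecting the marks, in a category as in Example 4, then extends to a functor on $\mathcal S$ preserving finite limits and both classes.

Thus two canonical maps over $O_N(\mathcal S)$ are equal precisely when they agree in every formalism, for every such diagram. The same holds for $O_6(\mathcal S)$ and $O_W(\mathcal S)$, where we take no arrows to be marked.

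An open subobject of $Z$ is obtained by repeating the following move. Choose an open arrow $e\colon U\to V$ and an element of $Z(V)$ with no preimage, and adjoin a preimage by pushing out along $h_V\to h_U$.

**Definition 22.** The marked category $\mathcal C$ is *tame* if there is no infinite sequence of these moves starting from an object of $\mathcal F$.

Only finitely many moves are available at each stage. So by König's lemma, $\mathcal C$ is tame exactly when each object of $\mathcal S$ has finitely many open subobjects, and in that case we can list them.

**Example 23.** *A criterion for tameness.* Suppose the open arrows $e_k\colon U_k\to V_k$, for $1\le k\le m$, can be numbered so that for $k\le l$ every arrow $U_k\to V_l$ has the form $h\circ e_k$ or $e_l\circ h$. Let $n_l$ count the elements of $Z(V_l)$ with no preimage under $e_l$. A move at $e_k$ lowers $n_k$ and does not raise $n_l$ for $l>k$. So $(n_m,\dots,n_1)$ decreases lexicographically, and $\mathcal C$ is tame.

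This covers any diagram with no open arrows. It also covers any poset whose open arrows share a common source, such as several compactifications of one map.

**Theorem 24.** *Let $\mathcal C$ be a finite category. The bases $O_4(\mathcal C)$, $O_6(\mathcal S)$ and $O_W(\mathcal S)$ are effective, and so is $O_N(\mathcal S)$ when $\mathcal C$ is tame. In all these cases one can list the canonical maps between two expressions and decide whether a diagram of canonical maps commutes.*

Proof - Condition 1 of Definition 19 is clear. For $O_4(\mathcal C)$, each category of operations is equivalent to a finite set, so condition 2 is clear as well.

In the other cases we identify an operation with its apex. Let $\gamma$ have apex $W$, let $\beta$ have apex $B$, and let $X$ be the type of the joined ports. We must present the presheaf
$$F(Z)=O(Z\sqcup_XW,\,B).$$
All maps below are required to respect the ports.

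*The base $O_6(\mathcal S)$.* Elements of $Z$ outside the image of $X$ remain distinct in the pushout. So $F(Z)$ is empty unless $|Z|\le|B|+|X|$. There are finitely many such $Z$ up to isomorphism, and all laws are invertible. We take as generators all elements at representatives of these classes, and impose all relations given by automorphisms.

*The base $O_W(\mathcal S)$.* Here an element of $F(Z)$ is a map $x\colon B\to Z\sqcup_XW$. Let $N\subseteq Z$ be the union of the inverse image of $x(B)$ and the images of the ports of $Z$, including $X$. Then $|N|\le m$, where $m$ is $|B|$ plus the total size of these ports.

If a subfunctor $Z'\subseteq Z$ contains the images of the ports, then $Z'\sqcup_XW$ is the complement of $Z\setminus Z'$ in $Z\sqcup_XW$. So $x$ comes from $Z'$ exactly when $N\subseteq Z'$, and then uniquely. In particular it comes from an element $x_N\in F(N)$.

Suppose $x$ also comes from $x_0\in F(Z_0)$ with $|Z_0|\le m$. The image $Z'$ of $Z_0$ has size at most $m$ and contains $N$, and $x_0$ and $x_N$ agree in $F(Z')$. Hence $F$ is presented by its elements at objects of size at most $m$, with the relations given by maps among these objects.

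*The base $O_N(\mathcal S)$.* Here an element of $F(Z)$ consists of an open subobject of $B$, given in $\mathcal F$ by a map $B\to M$, together with a dense map $Z\sqcup_XW\to M$. Let $\psi\colon W\to M$ be its restriction, and let $N\subseteq M$ be the closure of the image of $Z$.

Then $N$ is an operation with the same ports as $Z$, and the triple $(M,N,\psi)$ defines an element $g\in F(N)$. By tameness there are finitely many triples arising in this way, and we can list them. They will be our generators.

The given element is $p^*g$, where $p\colon Z\to N$ is dense. Moreover, precomposing with a dense map does not change $M$, $\psi$ or the closure of the image. So each element of $F$ has a *unique* expression of the form $p^*g$, with $g$ a generator and $p$ dense.

Any law from $Z$ to $N$ is a dense map $Z\to U$ followed by the law $j$ from $U$ to $N$ given by an open subobject $U$ of $N$. For each generator $g$ and each of the finitely many $j$, impose the relation giving $j^*g$ its unique expression. In the presheaf so presented, every element has the form $p^*g$. Its map to $F$ is therefore a bijection.

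The last assertion now follows from Theorem 20. ∎

**Example 25.** *Quasi-coherent duality.* For quasi-coherent sheaves, base change holds only when fibre products are derived. Let $\mathcal C$ be a poset with no open arrows, and restrict the types of $O_N(\mathcal S)$ to the subfunctors of the terminal functor. The proof above introduces no new types, so this smaller base is effective.

Given a diagram of quasi-compact quasi-separated schemes of shape $\mathcal C$, send $Z\in\mathcal F$ to the derived limit over its category of elements. Every map out of one of our types is injective. So the pushouts used to compose operations are homotopy pushouts, and they go to derived fibre products.

Quasi-coherent sheaves extend to correspondences of derived schemes, with $f_!=f_*$ and with maps of correspondences acting by adjunction units [7]. They therefore give a closed algebra of this base. Thus the algorithm applies to diagrams involving the right adjoint of $f_*$, the projection formula, and base change for Tor-independent squares among these types.

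### 4.3 Undecidability

Open immersions become invertible near a common point. This allows a finite diagram to encode an infinite group.

**Theorem 26.** *There is a finite poset $\mathcal C$ with marked open arrows, and an expression $E$ over $O_N(\mathcal S)$, such that no algorithm decides whether a given canonical map $E\to E$ is the identity.*

Proof - By the Novikov–Boone theorem [18], there is a finitely presented group $G$ with unsolvable word problem. It is necessarily infinite. Let $\mathcal C_0$ be the poset of faces of a finite connected simplicial complex with fundamental group $G$, and mark all its arrows as open. Form $\mathcal C$ by adjoining a least element $z$.

For $c\in\mathcal C_0$, write $i_c\colon z\to c$ and put $E_c=i_c^!\mathbf 1$, where $\mathbf 1$ is the unit for $\otimes$. Each arrow $e\colon c\to c'$ of $\mathcal C_0$ gives a canonical isomorphism
$$E_{c'}\cong i_c^!e^!\mathbf 1\cong i_c^!e^*\mathbf 1\cong E_c.$$
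These respect composition, because the counits $e_!e^*\to1$ do. So a closed zigzag $w$ based at $c$ gives a canonical automorphism $m_w$ of $E=E_c$, depending only on the class $g\in G$ of $w$. In particular, $m_w$ is the identity if $g=1$.

For the converse, consider derived categories of sheaves of rational vector spaces on profinite sets. Such sheaves are modules over the rings of locally constant functions. All these modules are flat, and fibre products of spaces correspond to tensor products of rings. So $f_*$ satisfies base change and the projection formula, and has a right adjoint. We obtain a closed algebra as in Example 4, with all maps proper and only the homeomorphisms open [9].

Let $V=G\cup\{\infty\}$ be the one-point compactification of $G$. Choose a functor $\mathcal C_0\to G$ inducing our identification of the fundamental group. Send each object of $\mathcal C_0$ to $V$, each arrow to the corresponding translation, and $z$ to the point $\infty$.

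Then $H^1(E)$ is the space of functions $G\to\mathbb Q$, modulo those that are constant outside a finite set. The map $m_w$ acts on it by translation by $g$. If $g\ne1$, choose an infinite set $T\subseteq G$ disjoint from $gT$. The difference of the characteristic functions of $T$ and $gT$ takes each of the values $1$ and $-1$ infinitely often, so $m_w$ is not the identity.

Thus $m_w$ is the identity exactly when $g=1$, which is undecidable. ∎

This proof uses only two things about the axioms. They provide isomorphisms $e^!\cong e^*$ compatible with composition, and they hold in the example just given. So adding further axioms valid in that example cannot restore decidability.

## 5 Conclusions

Earlier coherence theorems for these operations single out a class of diagrams and show that they all commute. Theorem 16 is of this kind. Theorem 24 instead applies to arbitrary expressions, and for any given source and target it tells us whether all diagrams between them commute. Theorem 26 shows that, once open immersions are allowed, some restriction on the underlying diagram of spaces is unavoidable.

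Several things are left out. We have not included shifts, cones or sums of maps. Our spaces are generated freely under finite limits from a finite category, so we do not treat maps out of fibre products, such as the multiplication of a group scheme. Apart from Example 25, they form an ordinary category, which excludes stacks. Nor do we impose invertibility conditions that depend on constructibility or smoothness. Theorem 15 still applies to any variant that can be expressed by a base, but effectiveness must be checked afresh.

Two questions seem natural. First, we have made no attempt to bound the running time of the algorithm, and its complexity remains to be determined. Second, our results concern commutativity in homotopy categories. For formalisms with values in $\infty$-categories, one would like to know the whole space of canonical maps between two expressions. We expect it to be computed by the recursion in Theorem 20, with higher cells recording the commutation of three or more steps, but we have not proved this.
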